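\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ez}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hf}{\mathcal{H}_{\mathrm f}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\title{Sharp semiclassical approximations\\ for bands of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
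\maketitle

\begin{abstract}
We study Hamiltonians with operator-valued Weyl symbols that have an isolated eigenvalue band. For a non-degenerate band and scalar observables, Stiepan and Teufel found a classical Hamiltonian system that describes equilibrium expectations, and the dynamics on bounded time intervals, up to errors of order $\eps^2$. We construct such a system for a band of any finite multiplicity and for arbitrary operator-valued observables. Its phase space is a bundle of flag manifolds. If $\Gamma$ bounds the expansion rate of the band dynamics, the error in the Egorov theorem is at most $C\eps^2\ez^{3\Gamma|t|}$ in operator norm for all $|t|\le\frac{2}{3\Gamma}|\log\eps|$, the endpoint included. An example shows that the error bound and the range of times are both optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

A quantum system with slow and fast degrees of freedom is often modelled on $L^2(\R^n,\hf)$ by the Weyl quantization $\hat H=H(x,-\I\eps\nabla_x)$ of a function with values in the self-adjoint operators on $\hf$. An isolated eigenvalue $e$ of the principal symbol determines an orthogonal projection $\Pi$ that almost commutes with $\hat H$. One would like to describe the quantum system on the range of $\Pi$ by classical mechanics.

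Stiepan and Teufel \cite{ST} did this for a non-degenerate eigenvalue. They used the corrected energy and the corrected symplectic form of Littlejohn and Flynn \cite{LF}. With these, phase space averages give equilibrium expectations of scalar observables up to $\Or(\eps^2)$, and the Hamiltonian flow gives their Heisenberg evolution up to $\Or(\eps^2)$ for bounded times. This leaves open what replaces the classical system when the band is degenerate, as it is in the presence of spin. It also leaves open whether observables may act on $\hf$, and for how long the approximation is valid. We answer these three questions.

Let $L_z$ be the eigenspace at $z=(q,p)$ and $d$ its dimension. The classical phase space will be
\[
\cM=\{(z,K):\ z\in\R^{2n},\ K=K^*\in\End L_z\text{ unitarily equivalent to }K_0\},
\]
where $K_0$ is a specific $d\times d$ matrix. For $d=1$ this is $\R^{2n}$, and for $d=2$ it is a bundle of spheres. The manifold $\cM$ carries a symplectic form $\omega_\eps$ containing the non-abelian Berry curvature, and a Hamiltonian $h$. We write $\lambda_\eps$ for the Liouville measure and $\phi^t_\eps$ for the flow. An operator-valued observable $A$ has a classical counterpart $a:\cM\to\C$, and a linear map $\mathcal Q$ turns functions on $\cM$ back into symbols. The results are the following.\\[2mm]
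{\bf Stationary expectations} (Theorem~\ref{thm:eq}). For suitable $f$ and integrable $A$,
\[
\tr\big(\Pi f(\hat H)\hat A\big)=\frac1{(2\pi\eps)^n}\Big(\int_\cM f(h)\,a\,\D\lambda_\eps+\Or(\eps^2)\Big).
\]
{\bf Egorov theorem} (Theorem~\ref{thm:ego}). Let the derivative of the Hamiltonian flow of $e$ be $\Or(\ez^{\Gamma|t|})$, with $\Gamma>0$, and let $A(t)=\ez^{\I\hat Ht/\eps}\hat A\,\ez^{-\I\hat Ht/\eps}$. Then
\begin{equation}\label{main}
\big\|\Pi\big(A(t)-\Op\mathcal Q(a\circ\phi^t_\eps)\big)\Pi\big\|\le C\eps^2\ez^{3\Gamma|t|}
\quad\text{for}\quad |t|\le T_\eps:=\frac{2}{3\Gamma}|\log\eps| .
\end{equation}
Thus the estimate holds as long as $\eps^2\ez^{3\Gamma|t|}\le1$. For $d=1$ and scalar $A$ it is an estimate for exactly the flow used in \cite{ST}.\\[2mm]
{\bf Optimality} (Theorem~\ref{thm:opt}). There is a scalar example in which the left side of \eqref{main} is at least $c\,\eps^2\ez^{3\Gamma t}$ for $1\le t\le T_\eps-C'$. In particular, the error is of order one at a bounded distance from $T_\eps$.\\[2mm]
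There are two main ingredients. The first is algebraic. We choose $K_0$ so that the product of two classical observables quantizes to the symmetrized product of the corresponding matrices. For $d\ge3$ this requires a flag manifold in place of the projective space of $L_z$. The second is analytic. After half of the time $|\log\eps|/\Gamma$, the transported symbol oscillates on scales below $\sqrt\eps$, and the Calder\'on--Vaillancourt theorem no longer gives a uniform bound on its quantization. We prove a version of that theorem in curved symplectic coordinates, which covers one further sixth of this time. To our knowledge, \eqref{main} is new even for scalar Hamiltonians. Section~\ref{sec:lit} compares it with earlier results.

We keep the other hypotheses of \cite{ST}: the band is separated by a uniform gap, and the symbol is bounded up to a linear term. As there, no global choice of eigenvectors is needed.

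Section~\ref{sec:ad} sets up the calculus on the range of $\Pi$, and Section~\ref{sec:cl} defines the classical system. The two approximation theorems are proved in Section~\ref{sec:sc}. The geometric facts they use are verified in Section~\ref{sec:geo}. After the discussion of the literature, Section~\ref{sec:ex} presents the example. The appendix contains two technical lemmas.

\section{The adiabatic approximation}\label{sec:ad}

\subsection{Setting and assumptions}

Let $\hf$ be a separable Hilbert space. We write $S^0$ for the smooth functions $\R^{2n}\to\cB(\hf)$ that are bounded with all derivatives, and $\hat F=\Op F$ for the $\eps$-Weyl quantization. A symbol is classical if it has an asymptotic expansion in $S^0$ in powers of $\eps$. Throughout, $\eps>0$ is sufficiently small.\smallskip

\noindent{\bf Assumption 1.} {\em $H(z)=H_0(z)+\eps H_1(z)+\xi\cdot z$, where $\xi\in\R^{2n}$ and $H_0,H_1\in S^0$ take self-adjoint values.}\smallskip

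\noindent{\bf Assumption 2.} {\em $H_0(z)$ has an eigenvalue $e_0(z)$ of finite multiplicity $d$, continuous in $z$, whose distance from the rest of the spectrum of $H_0(z)$ is bounded below by a positive constant.}\smallskip

Let $P(z)$ be the eigenprojection, $L_z$ its range, and $e=e_0+\xi\cdot z$. Then $e_0,P\in S^0$. Repeated indices are summed, and
\[
\{F,G\}=\partial_pF\cdot\partial_qG-\partial_qF\cdot\partial_pG=:\Lambda^{\alpha\beta}\partial_\alpha F\,\partial_\beta G .
\]
The Hamiltonian vector field of $e$ is $X^\beta=\Lambda^{\alpha\beta}\partial_\alpha e$, and we denote its flow by $\Phi^t$. We fix any $\Gamma>0$ for which
\begin{equation}\label{Gamma}
\sup_z\|D\Phi^t(z)\|\le C\ez^{\Gamma|t|}\qquad\text{for all }t\in\R .
\end{equation}
This is not an additional assumption, since every positive $\Gamma\ge\sup\|D^2e_0\|$ qualifies.

\subsection{Tools from the Weyl calculus}

For the following facts see \cite{DS,Zw}, and \cite[Appendix~A]{Te} for operator-valued symbols. The Moyal product, defined by $\Op(F\#G)=\hat F\hat G$, satisfies
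\begin{equation}\label{moyal}
F\#G=\sum_{l<N}\frac{(-\I\eps/2)^l}{l!}\,\Lambda^{\alpha_1\beta_1}\cdots\Lambda^{\alpha_l\beta_l}\,
\partial_{\alpha_1\dots\alpha_l}F\;\partial_{\beta_1\dots\beta_l}G+\eps^NR_N .
\end{equation}
The remainder is an average of Moyal products, with parameters in $[0,\eps]$, of $N$th derivatives of $F$ and $G$. Hence for all $k,M$ there is an $r$ \emph{independent of $N$} such that, uniformly in $z_0$ and for $|\alpha|\le k$,
\begin{multline}\label{rem}
\sup_z\langle z-z_0\rangle^M\|\partial^\alpha R_N\|\\
\le C_N\Big(\max_{N\le|\beta|\le N+r}\sup_z\|\partial^\beta F\|\Big)
\Big(\max_{N\le|\beta|\le N+r}\sup_z\langle z-z_0\rangle^M\|\partial^\beta G\|\Big).
\end{multline}
The roles of $F$ and $G$ can be exchanged. The expansion also holds in the trace norm $\|\cdot\|_1$ if one factor is trace-class valued, and in $L^1(\R^{2n})$ if one factor has integrable derivatives. If $F$ is scalar, the even terms cancel in the commutator, so $\frac\I\eps[F,G]_\#=\{F,G\}+\Or(\eps^2)$. Finally, for some $r=r(n)$,
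\[
\|\hat F\|\le C\|F\|_{C^r},\qquad
\|\hat F\|_1\le \frac{C}{\eps^{n}}\sum_{|\alpha|\le r}\int\|\partial^\alpha F\|_1\,\D z,\qquad
\tr\hat F=\int\frac{\tr F\,\D z}{(2\pi\eps)^{n}} .
\]

\subsection{The almost invariant subspace and its symbols}

We use the following known result \cite{NS}, \cite[Theorem~3.2]{Te}. In this form it is stated in \cite[Proposition~1]{ST} for $d=1$. The construction uses only the gap, and the trace-class property uses only that $d$ is finite.

\begin{prop}\label{prop:pi}
There is a classical symbol $\pi=P+\eps\pi_1+\dots$ with self-adjoint values, whose expansion holds also in trace norm, such that $\pi\#\pi-\pi$ and $[H,\pi]_\#$ are $\Or(\eps^\infty)$. The spectral projection $\Pi=1_{[1/2,3/2]}(\hat\pi)$ satisfies $\|\Pi-\hat\pi\|+\|[\hat H,\Pi]\|=\Or(\eps^\infty)$.
\end{prop}

Let $\cE=\{B\in S^0:B=PBP\}$. We put $P^\perp=1-P$, $P_\alpha=\partial_\alpha P$ and $B\bullet C=\frac12(BC+CB)$. The Berry connection acts on $\cE$ by $\nabla_\alpha B=P(\partial_\alpha B)P$. Since $P_\alpha$ is off-diagonal with respect to $P$,
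\begin{equation}\label{dB}
\partial_\alpha B=\nabla_\alpha B+P_\alpha B+BP_\alpha\qquad(B\in\cE).
\end{equation}
Define
\[
\Omega_{\alpha\beta}=-\I P[P_\alpha,P_\beta]P,\qquad
\kappa=\tfrac\I2P\{P,P\}P=\tfrac12\sum_{i=1}^n\Omega_{q_ip_i}.
\]
The first-order part of $\pi\#\pi=\pi+\Or(\eps^\infty)$ gives $P\pi_1P=\kappa$. For $F\in S^0$, \eqref{moyal} gives $\pi\#F\#\pi=PFP+\eps\,\Theta(F)+\Or(\eps^2)$, where
\begin{equation}\label{triple}
\Theta(F)=\pi_1FP+PF\pi_1-\tfrac\I2\Lambda^{\alpha\beta}\big(P\,\partial_\alpha F\,P_\beta+P_\alpha\,\partial_\beta F\,P+P_\alpha FP_\beta\big).
\end{equation}
We parametrize operators on the range of $\Pi$ by
\[
j(B):=\pi\#(B+\eps\,\kappa\bullet B)\#\pi,\qquad B\in\cE .
\]

\begin{lemma}\label{lem:j}
Let $B,C\in\cE$.
\begin{enumerate}
\item[(i)] $j(B)=B+\eps F_1+\Or(\eps^2)$, where
\[
F_1=\kappa\bullet B+P^\perp\pi_1B+B\pi_1P^\perp-\tfrac\I2\Lambda^{\alpha\beta}\big(P_\alpha\nabla_\beta B+(\nabla_\alpha B)P_\beta+P_\alpha BP_\beta\big).
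\]
\item[(ii)] Every classical symbol $F$ with $F=\pi\#F\#\pi+\Or(\eps^\infty)$ has a unique expansion $F\asymp j(\sum_l\eps^lB_l)$ with $B_l\in\cE$. Here $B_0+\eps B_1=PFP-\eps\,\kappa\bullet(PFP)+\Or(\eps^2)$.
\item[(iii)] $j(B)\#j(C)=j\big(BC-\frac{\I\eps}2\Lambda^{\alpha\beta}\nabla_\alpha B\,\nabla_\beta C\big)+\Or(\eps^2)$.
\item[(iv)] $\tr j(B)=\tr B+2\eps\tr(\kappa B)+\Or(\eps^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Insert \eqref{dB} into \eqref{triple}. The block $P\Theta(B)P$ equals $\kappa B+B\kappa-B\kappa-\kappa B=0$, and the other blocks give (i).

In (ii), the principal symbol of $F$ lies in $\cE$. Subtract its image under $j$, divide by $\eps$, and repeat. The formula for $B_1$ follows from (i).

By \eqref{dB}, $-\frac\I2P\{B,C\}P=-\frac\I2\Lambda^{\alpha\beta}\nabla_\alpha B\nabla_\beta C-B\kappa C$. Moreover, $(\kappa\bullet B)C+B(\kappa\bullet C)-B\kappa C=\kappa\bullet(BC)$. So (iii) follows from (ii).

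Finally, $-\frac\I2\Lambda^{\alpha\beta}\tr(P_\alpha BP_\beta)=\tr(\kappa B)$, which gives (iv).
\end{proof}

For $A\in S^0$ we write $\pi\#A\#\pi\asymp j(\sum_l\eps^lA_l^\flat)$ and define
\begin{equation}\label{flat}
A^\flat:=A_0^\flat+\eps A_1^\flat=PAP+\eps\big(P\Theta(A)P-\kappa\bullet(PAP)\big).
\end{equation}
If $A$ is scalar, then $P\Theta(A)P=A\kappa$, so $A^\flat=AP$.

\section{The classical Hamiltonian system}\label{sec:cl}

We first compute the generator of the quantum dynamics in the variable $B$. Differentiating $(H_0-e_0)P=0=P(H_0-e_0)$ and using \eqref{triple} gives
\begin{equation}\label{m}
\begin{gathered}
\pi\#(H-e)\#\pi=\eps\,j(m+\eps m_2)+\Or(\eps^3),\\
m=PH_1P+\tfrac\I2\Lambda^{\alpha\beta}P_\alpha(H_0-e_0)P_\beta ,
\end{gathered}
\end{equation}
with self-adjoint $m,m_2\in\cE$. Put $P'=X^\alpha P_\alpha$, $\nabla_X=X^\alpha\nabla_\alpha$, and
\[
Y_\alpha=\nabla_\alpha m-X^\gamma\Omega_{\gamma\alpha},\qquad
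Z=P\big(\pi_1P'-P'\pi_1-\tfrac\I2\Lambda^{\alpha\beta}P_\alpha\partial_\beta P'\big)P+\tfrac12\nabla_X\kappa .
\]

\begin{prop}\label{prop:gen}
The symbol $m':=m_2-\I Z\in\cE$ is self-adjoint. For $B\in\cE$,
\[
\cL B:=\tfrac\I\eps[H,j(B)]_\#=j(D_0B+\eps D_1B)+\Or(\eps^2),
\]
where
\[
D_0B=\nabla_XB+\I[m,B],\qquad D_1B=\Lambda^{\alpha\beta}\,Y_\alpha\bullet\nabla_\beta B+\I[m',B].
\]
\end{prop}

\begin{proof}
Since $\pi$ commutes with $H$ up to $\Or(\eps^\infty)$ and $e$ is scalar, \eqref{m} implies
\[
\cL B=\pi\#\{e,j(B)\}\#\pi+\I\,[j(m+\eps m_2),j(B)]_\#+\Or(\eps^2).
\]
By Lemma~\ref{lem:j}(iii), the second term equals
\[
j\big(\I[m+\eps m_2,B]+\eps\Lambda^{\alpha\beta}\nabla_\alpha m\bullet\nabla_\beta B\big)+\Or(\eps^2).
\]
For the first term, write $\{e,B\}=\nabla_XB+N$ with $N=P'B+BP'$. Since $P\Theta(\nabla_XB)P=0$, its $P$-$P$ block is $\nabla_XB+\eps P(\{e,F_1\}+\Theta(N))P+\Or(\eps^2)$. Lemma~\ref{lem:j}(i) gives
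\begin{align*}
P\{e,F_1\}P&=\nabla_X(PF_1P)-P'P^\perp F_1P-PF_1P^\perp P'\\
&=\nabla_X(\kappa\bullet B)-PP'\pi_1B-B\pi_1P'P\\
&\quad+\tfrac\I2\Lambda^{\alpha\beta}\big(P'P_\alpha\nabla_\beta B+(\nabla_\alpha B)P_\beta P'\big).
\end{align*}
From \eqref{dB} we get $P(\partial_\alpha N)P^\perp=(\nabla_\alpha B)P'+B(\partial_\alpha P')P^\perp$, and similarly for $P^\perp(\partial_\beta N)P$. Also $P^\perp NP^\perp=0$. Hence
\begin{align*}
P\Theta(N)P&=P\pi_1P'B+BP'\pi_1P-\tfrac\I2\Lambda^{\alpha\beta}\big((\nabla_\alpha B)P'P_\beta+P_\alpha P'\nabla_\beta B\big)\\
&\quad-\tfrac\I2\Lambda^{\alpha\beta}\big(B(\partial_\alpha P')P_\beta P+PP_\alpha(\partial_\beta P')B\big).
\end{align*}
Add these two expressions and use $P[P',P_\alpha]P=\I X^\gamma\Omega_{\gamma\alpha}$. By Lemma~\ref{lem:j}(ii),
\begin{multline*}
\pi\#\{e,j(B)\}\#\pi\\
=j\Big(\nabla_XB-\eps\Lambda^{\alpha\beta}(X^\gamma\Omega_{\gamma\alpha})\bullet\nabla_\beta B+\eps(ZB+BZ^*)\Big)+\Or(\eps^2).
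\end{multline*}
Now take $B=P$. Then $j(P)=\pi+\Or(\eps^2)$ and $\pi\#[e,\pi]_\#\#\pi=\Or(\eps^\infty)$, so the left side is $\Or(\eps^2)$. Since $\nabla P=0$, we conclude that $Z^*=-Z$. Thus $ZB+BZ^*=[Z,B]$, and the claims follow.
\end{proof}

The operator $D_1$ contains a symmetrized product, which the classical system has to reproduce. For $d\ge2$ let
\[
K_0=\operatorname{diag}(k_+,k_-,0,\dots,0),\qquad K_0^\sharp=\operatorname{diag}(k^\sharp_+,k^\sharp_-,-1,\dots,-1)
\]
be the $d\times d$ matrices with
\[
k_\pm=\frac{1\pm\sqrt{2d-1}}2,\qquad k_\pm^\sharp=\frac{d-1}2\pm\frac{d+1}{2\sqrt{2d-1}} .
\]
For $d=1$ let $K_0=K_0^\sharp=1$. The phase space $\cM$ consists of the pairs $(z,K)$ with $K=uK_0u^*$ for some unitary $u:\C^d\to L_z$. We put $K^\sharp=uK_0^\sharp u^*$, which depends only on $K$. Let $\D K$ be the unitarily invariant probability measure on the fibre over $z$. For $B\in\cE$ and a function $b$ on $\cM$, define
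\begin{gather*}
\sigma(B)(z,K)=\tr\big(KB(z)\big),\\
Q(b)(z)=d\int b(z,K)\,K^\sharp\,\D K,\qquad \mathcal Q(b)=Q(b)+\eps\,\kappa\bullet Q(b).
\end{gather*}
The classical counterpart of $A\in S^0$ is $a:=\sigma(A^\flat)$. For scalar $A$ this is just the function $A(z)$, because $\tr K=1$.

\begin{prop}\label{prop:Q}
For $B,C\in\cE$,
\[
Q\big(\sigma(B)\sigma(C)\big)=B\bullet C,\qquad d\int\sigma(B)\sigma(C)\,\D K=\tr(BC).
\]
In particular, $Q\sigma(B)=B$ and $d\int\sigma(B)\,\D K=\tr B$.
\end{prop}

A tangent vector of $\cM$ is described by a pair $(v,G)$, with $v\in\R^{2n}$ and $G=G^*\in\End L_z$, through
\[
\delta z=v,\qquad \delta K=P_vK+KP_v-\I[G,K],\qquad P_v:=v^\alpha P_\alpha .
\]
With $\omega_0=\sum_i\D q_i\wedge\D p_i$, we define
\begin{align*}
\omega_\eps\big((v_1,G_1),(v_2,G_2)\big)&=\omega_0(v_1,v_2)+\eps\, v_1^\alpha v_2^\beta\tr(K\Omega_{\alpha\beta})-\I\eps\tr(K[G_1,G_2]),\\
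h&=e+\eps\,\sigma(m+\eps m').
\end{align*}

\begin{prop}\label{prop:geo}
The form $\omega_\eps$ is symplectic. Suitably normalized, its Liouville measure is
\begin{equation}\label{liou}
\D\lambda_\eps=d\,\big(1+2\eps\,\sigma(\kappa)+\Or(\eps^2)\big)\,\D z\,\D K .
\end{equation}
The Hamiltonian vector field $X_h=(v,G)$, defined by $\omega_\eps(X_h,\cdot)=\D h$, is determined by
\begin{equation}\label{eom}
G=m+\eps m',\qquad v^\beta=\Lambda^{\alpha\beta}\big(\partial_\alpha e+\eps\,\sigma(\nabla_\alpha G)-\eps\,v^\gamma\sigma(\Omega_{\gamma\alpha})\big).
\end{equation}
\end{prop}

Both propositions are proved in Section~\ref{sec:geo}.

To measure derivatives on $\cM$, use the unitaries
\[
P(z)P(z_0)\big(P(z_0)P(z)P(z_0)\big)^{-1/2}:L_{z_0}\to L_z .
\]
They are defined on balls of a fixed radius around $z_0$, with derivatives bounded uniformly in $z_0$. They identify $\cM$ over each ball with the product of the ball and the compact unitary orbit of $K_0$. All $C^k$ norms on $\cM$ are suprema over these charts.

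By \eqref{eom}, $X_h=X_0+\eps X_1+\eps^2X_2$, where
\[
X_0=(X,m),\qquad X_1=\big((\Lambda^{\alpha\beta}\sigma(Y_\alpha))_\beta,\ m'\big).
\]
The fields $X_0$, $X_1$ and $X_2=X_2(\eps)$ are uniformly bounded with all derivatives. In particular, the flow $\phi^t_\eps$ of $X_h$ is complete. The derivative of $\sigma(B)$ along $(v,G)$ is $\sigma(v^\alpha\nabla_\alpha B+\I[G,B])$. Proposition~\ref{prop:Q} therefore gives the central identity
\begin{equation}\label{QX1}
Q\,X_1\,\sigma(B)=D_1B .
\end{equation}
The flow of $X_0$ is $\phi_0^t(z,K)=(\Phi^t(z),V_tKV_t^*)$. Here the unitaries $V_t(z)$ on $\hf$ solve
\[
\partial_tV_t=\big(([P',P]-\I m)\circ\Phi^t\big)V_t,\qquad V_0=1,
\]
and they map $L_z$ onto $L_{\Phi^t(z)}$. The invariance of $\D K$ implies
\begin{equation}\label{equiv}
\sigma(B)\circ\phi_0^t=\sigma\big(V_t^*(B\circ\Phi^t)V_t\big),\qquad Q(b\circ\phi_0^t)=V_t^*\big(Q(b)\circ\Phi^t\big)V_t .
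\end{equation}
Differentiating at $t=0$, we obtain $QX_0=D_0Q$ on all smooth functions on $\cM$.

\section{Semiclassical approximations}\label{sec:sc}

\subsection{Expectations in stationary states}

Let $\mathcal A$ be the set of smooth $f:\R\to\R$ for which there is a $\beta<0$ with $f^{(k)}(x)=\Or(\langle x\rangle^{\beta-k})$ for all $k$. Put $|A|_r=\sum_{|\alpha|\le r}\int\|\partial^\alpha A\|\,\D z$.

\begin{theo}[Equilibrium expectations]\label{thm:eq}
Let Assumptions 1 and 2 hold. There is an $r$ such that, for $f\in\mathcal A$ and $A\in S^0$ with all derivatives integrable,
\[
\tr\big(\Pi f(\hat H)\hat A\big)=\frac1{(2\pi\eps)^n}\Big(\int_\cM f(h)\,a\,\D\lambda_\eps+\Or(\eps^2|A|_r)\Big).
\]
\end{theo}

The error in \cite{ST} is stated in terms of $|A|_0$. The norm $|A|_r$ used here also grows like the volume along a sequence of smooth cutoffs, so it serves equally well for thermodynamic limits.

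\begin{proof}
We use \cite[Lemmas 1 and 2]{ST}, which follow from the Helffer--Sj\"ostrand formula. If $T$ and $T'$ are self-adjoint on a common domain preserved by $\Pi$, and $\|[T,\Pi]\|\le\delta$, then
\begin{gather*}
\|[f(T),\Pi]\|\le C\delta,\qquad \|\Pi(f(T)-f(\Pi T\Pi))\Pi\|\le C\delta^2,\\
\|f(T)-f(T')\|\le C\|T-T'\| .
\end{gather*}
Take $T=\Op(e+\eps m)$. Then $[T,\Pi]=\Or(\eps)$, and $\Pi(\hat H-T)\Pi=\Or(\eps^2)$ by \eqref{m}. Applying the estimates to $\hat H$, $T$ and their compressions gives $\Pi f(\hat H)=\Pi f(T)\Pi+\Or(\eps^2)$.

Let $g=(e-\zeta)^{-1}$ with $\zeta\notin\R$. Since $\{e,g\}=0$, we have
\[
(e+\eps m-\zeta)\#(g-\eps g^2m)=1+\Or(\eps^2).
\]
Each seminorm of the error is at most $C\eps^2(|\mathrm{Im}\,\zeta|^{-1}+|\mathrm{Im}\,\zeta|^{-N})$ for some $N$. The Helffer--Sj\"ostrand formula yields $f(T)=\Op(f(e)+\eps f'(e)m)+\Or(\eps^2)$. By \eqref{flat},
\[
\Pi f(\hat H)=\Op j(F)+\Or(\eps^2),\qquad F:=f(e)P+\eps f'(e)m .
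\]

The projection $\Pi$ is the product of $\hat\pi$ and a bounded function of $\hat\pi$. Hence $\hat\pi\hat A$, $\hat A\hat\pi$ and $\hat A\Pi$ have trace norm $\Or(\eps^{-n}|A|_r)$. Up to an error $\Or(\eps^{2-n}|A|_r)$, the trace in the theorem therefore equals $\tr(\Op j(F)\,\hat\pi\hat A\hat\pi)$. By Lemma~\ref{lem:j}(iii) and (iv), $(2\pi\eps)^n$ times this trace is
\[
\int\Big(f(e)\tr A^\flat+\eps f'(e)\tr(mA^\flat)+2\eps f(e)\tr(\kappa A^\flat)-\tfrac{\I\eps}2\{f(e),\tr A^\flat\}\Big)\D z
\]
up to $\Or(\eps^2|A|_r)$. The Poisson bracket integrates to zero. By \eqref{liou} and Proposition~\ref{prop:Q}, the remaining terms equal $\int f(h)\,a\,\D\lambda_\eps+\Or(\eps^2|A|_r)$.
\end{proof}

\subsection{A norm estimate in curved coordinates}

We say that a family of functions \emph{has frequency} $\mu\ge1$ if its $C^k$ norms are at most $C_k\mu^k$ for all $k\ge0$, uniformly in all parameters. The Calder\'on--Vaillancourt theorem gives uniformly bounded operators up to frequency $\eps^{-1/2}$. The symbols in the next proposition can have frequency $\eps^{-2/3}$.

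\begin{prop}\label{prop:CV}
Put $\nu=\eps^{-1/6}$. Let $\varphi=\varphi_\eps$ be a symplectomorphism of $\R^{2n}$ with inverse $\psi$, such that
\[
|\partial^\alpha\varphi|+|\partial^\alpha\psi|\le C_\alpha\nu^{|\alpha|}\qquad\text{for }|\alpha|\ge1 .
\]
Let $c:\R^{2n}\to\cB(\hf)$ have frequency $\eps^{-1/2}$. Then $\|\Op(c\circ\varphi)\|\le C$, where $C$ depends only on the constants in these bounds.
\end{prop}

\begin{proof}
For $w\in\R^{2n}$ let $y=(\varphi(z)-w)/\sqrt\eps$. Let $\cW_w$ be the class of symbols $f(z)=g(y)$ with $g$ bounded in the space of $\cB(\hf)$-valued Schwartz functions. All bounds are uniform in $\eps$ and $w$.

\emph{Step 1: if $f\in\cW_w$, then $\|\hat f\|\le C$.} For scalar $g$, the Hilbert--Schmidt norm of $\hat f$ is $(2\pi)^{-n/2}\|g\|_{L^2}$, because $\varphi$ preserves volume. In general, expand $g$ in Hermite functions. The norms of the coefficients are summable, so the claim follows.

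\emph{Step 2: if $f\in\cW_w$, then $(\varphi_i-w_i)\#f\in\sqrt\eps\,\cW_w$.} Multiplication by a function $u$ preserves $\cW_w$ if $u\circ\psi$ has frequency $\eps^{-1/2}$. This applies to $u=\nu^{-|\alpha|}\partial^\alpha\varphi$ for $|\alpha|\ge1$, since then $u\circ\psi$ has frequency $\nu^2$. Consequently $\partial_\alpha\cW_w\subset\nu\eps^{-1/2}\cW_w$. For $l\ge1$, the $l$th term of \eqref{moyal} therefore lies in
\[
\big(\eps\cdot\nu\cdot\nu\eps^{-1/2}\big)^l\,\cW_w=\eps^{l/6}\,\cW_w .
\]
This is enough for $l\ge3$. The term $l=0$ is $\sqrt\eps\,y_i\,g(y)$. Since $\{\varphi_i,\varphi_k\}=\Lambda^{ik}$, the term $l=1$ is $-\frac\I2\sqrt\eps\,\Lambda^{ik}(\partial_kg)(y)$.

For $l=2$, write
\[
\partial_{\beta\beta'}f=\eps^{-1/2}\,\partial_{\beta\beta'}\varphi_k\;\partial_kg+\eps^{-1}\,\partial_\beta\varphi_k\,\partial_{\beta'}\varphi_{k'}\;\partial_{kk'}g .
\]
The first summand contributes an element of $\eps^{3/2}\nu^4\cW_w=\eps^{5/6}\cW_w$. The second contributes a constant multiple of
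\[
\eps\;D^2\varphi_i\big(\Lambda\nabla\varphi_k,\Lambda\nabla\varphi_{k'}\big)\,\partial_{kk'}g .
\]
Here a direct estimate is insufficient, and we use symplecticity again. It gives $\Lambda\nabla\varphi_k=(D\psi\circ\varphi)\Lambda_k$, where $\Lambda_k$ is the $k$th column of $\Lambda$. Differentiating $\varphi\circ\psi=\mathrm{id}$ twice, we find
\[
D^2\varphi_i\big(\Lambda\nabla\varphi_k,\Lambda\nabla\varphi_{k'}\big)=-D\varphi_i\cdot(D^2\psi\circ\varphi)(\Lambda_k,\Lambda_{k'}).
\]
The right side is $\nu^3$ times a function that preserves $\cW_w$. So this contribution lies in $\eps\nu^3\cW_w=\sqrt\eps\,\cW_w$.

It remains to bound the remainder. With $z_0=\psi(w)$ we have $|z-z_0|\le C|y|$ and $|y|\le C\eps^{-2/3}|z-z_0|$. By \eqref{rem}, any fixed Schwartz seminorm of $\eps^NR_N$ in the variable $y$ is $\Or(\eps^{N/6-C})$, with $C$ independent of $N$. Taking $N$ large for each seminorm completes Step 2. By taking adjoints, also $f\#(\varphi_i-w_i)\in\sqrt\eps\,\cW_w$.

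\emph{Step 3: almost orthogonality.} For $f\in\cW_w$ and $f'\in\cW_{w'}$, associativity gives
\[
(w_i'-w_i)\,f\#f'=\big(f\#(\varphi_i-w_i)\big)\#f'-f\#\big((\varphi_i-w_i')\#f'\big).
\]
Iterating and using Steps 1 and 2, we get $\|\hat f\hat f'\|\le C_N\langle(w-w')/\sqrt\eps\rangle^{-N}$ for all $N$.

Choose $\chi\in C_c^\infty$ with $\sum_{k\in\Z^{2n}}\chi(\cdot-k)=1$. Then $c\circ\varphi=\sum_kf_k$, where
\[
f_k=\chi(\varphi/\sqrt\eps-k)\,(c\circ\varphi)\in\cW_{\sqrt\eps k}.
\]
The adjoints $f_k^*$ lie in the same classes. Thus $\|\hat f_k^*\hat f_l\|+\|\hat f_k\hat f_l^*\|\le C_N\langle k-l\rangle^{-N}$, and the Cotlar--Stein lemma finishes the proof.
\end{proof}

\subsection{The Egorov theorem}

\begin{theo}[Egorov theorem]\label{thm:ego}
Let Assumptions 1 and 2 hold and let $\Gamma>0$ satisfy \eqref{Gamma}. For $A\in S^0$ and $a=\sigma(A^\flat)$ there is a constant $C$ such that, for all small $\eps$ and all $|t|\le T_\eps=\frac2{3\Gamma}|\log\eps|$,
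\[
\big\|\Pi\big(\ez^{\I\hat Ht/\eps}\hat A\,\ez^{-\I\hat Ht/\eps}-\Op\mathcal Q(a\circ\phi_\eps^t)\big)\Pi\big\|\le C\,\eps^2\ez^{3\Gamma|t|}.
\]
\end{theo}

Negative times are treated in the same way as positive ones, so let $0\le t\le T_\eps$. Put $\rho=\rho(t)=\ez^{\Gamma t}$. Then $\rho\le\eps^{-2/3}$ and $\eps\rho\le\eps^{1/3}$.

We say that a family $f=f_{\eps,t}$ of symbols on $\R^{2n}$ belongs to $\cC$ if
\[
f\circ\Phi^{-t/4}\quad\text{has frequency}\quad\rho^{3/4}.
\]
For functions on $\cM$ we use the same definition with $\phi_0^{-t/4}$ in place of $\Phi^{-t/4}$. The best constants in these bounds are the seminorms of $\cC$. The following two lemmas are proved in the appendix.

\begin{lemma}\label{lem:C}
\begin{enumerate}
\item[(a)] If $f\in\cC$ is a symbol on $\R^{2n}$, then $\|\hat f\|\le C$.
\item[(b)] $\cC$ is closed under products, and its elements have frequency $\rho$. The $k$th seminorm of $f$ is at most $C_k\|f\|_{C^k}$.
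\item[(c)] A vector field that is bounded with all derivatives maps $\cC$ into $\rho\,\cC$.
\item[(d)] If $f_u\in\cC$ on $\cM$, then $f_u\circ\phi_0^{t-u}$ lies in $\cC$ at time $t$, uniformly in $0\le u\le t$.
\item[(e)] The maps $Q$ and $\sigma$ preserve $\cC$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:dyson}
We have $a\circ\phi^t_\eps\in\cC$ and $a\circ\phi^t_\eps-a\circ\phi_0^t\in\eps\rho\,\cC$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ego}]
Put $b_t=a\circ\phi_\eps^t$ and $B_t=Q(b_t)$. Then $B_0=A^\flat$, and $B_t\in\cC$ by the two lemmas. We compare both the quantum and the classical generator with $D_0+\eps D_1$.

\emph{The quantum generator.} By \eqref{moyal}, the maps $j$ and $\cL$ have expansions in powers of $\eps$. The coefficients of $\eps^l$ are differential operators of order at most $l$ and $l+1$, respectively, with coefficients in $S^0$. By \eqref{rem}, the remainder after $N$ terms, applied to $B\in\cC$, has $C^k$ norm $\Or(\eps^N\rho^{N+r})$, with $r$ independent of $N$. This is smaller than any given power of $\eps$ if $N$ is large. By Lemma~\ref{lem:C}(b) and (c), the expansions therefore hold in $\cC$, with $l$th terms in $(\eps\rho)^l\cC$ and $\rho(\eps\rho)^l\cC$. In particular, $j$ preserves $\cC$.

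By Proposition~\ref{prop:gen}, the expansion of $\cL-j(D_0+\eps D_1)$ starts at $l=2$. Hence
\begin{equation}\label{qgen}
\cL B_t-j(D_0B_t+\eps D_1B_t)\in\eps^2\rho^3\,\cC .
\end{equation}

\emph{The classical generator.} By \eqref{equiv}, $a\circ\phi_0^t$ lies in the range of $\sigma$. On this range $QX_1=D_1Q$, by \eqref{QX1}. Using also $\partial_tB_t=Q(X_hb_t)$ and $QX_0=D_0Q$, we get
\[
\partial_tB_t-(D_0+\eps D_1)B_t=\eps\,(QX_1-D_1Q)(b_t-a\circ\phi_0^t)+\eps^2QX_2b_t .
\]
By Lemmas~\ref{lem:C} and \ref{lem:dyson}, the right side lies in $\eps^2\rho^2\cC$.

\emph{Conclusion.} Combining this with \eqref{qgen} and Lemma~\ref{lem:C}(a) gives
\[
\big\|\Op\big(\cL B_u-j(\partial_uB_u)\big)\big\|\le C\eps^2\ez^{3\Gamma u},\qquad 0\le u\le T_\eps .
\]
Let $U_t=\ez^{-\I\hat Ht/\eps}$. Integrating the $u$-derivative of $U_{t-u}^*\Op j(B_u)\,U_{t-u}$, we obtain
\[
\big\|U_t^*\Op j(A^\flat)\,U_t-\Op j(B_t)\big\|\le C\eps^2\int_0^t\ez^{3\Gamma u}\,\D u\le C'\eps^2\ez^{3\Gamma t}.
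\]
We have $\Op j(A^\flat)=\Pi\hat A\Pi+\Or(\eps^2)$ and $[U_t,\Pi]=\Or(\eps^\infty)$ for $t\le T_\eps$. Finally, $\Op\mathcal Q(b_t)$ is uniformly bounded by Lemma~\ref{lem:C}(a), so
\[
\Op j(B_t)=\hat\pi\Op\mathcal Q(b_t)\,\hat\pi=\Pi\Op\mathcal Q(b_t)\,\Pi+\Or(\eps^\infty).\qedhere
\]
\end{proof}

\begin{coro}[Non-degenerate bands]\label{cor:d1}
Let $d=1$, let $a\in S^0$ be scalar, and let $\phi^t_\eps$ be the flow of $e+\eps\tr m$ with respect to $\omega_\eps$, as in \cite{ST}. Then for $|t|\le T_\eps$,
\[
\big\|\Pi\big(\ez^{\I\hat Ht/\eps}\hat a\,\ez^{-\I\hat Ht/\eps}-\Op(a\circ\phi_\eps^t)\big)\Pi\big\|\le C\eps^2\ez^{3\Gamma|t|}.
\]
\end{coro}

\begin{proof}
For $d=1$ the term $m'$ affects only $X_2$, so the proof above applies to this flow. For scalar $b$ we have $Q(b)=bP=b^\flat$. Thus the expansion of $\pi\#b\#\pi-j(Q(b))$ starts at order $\eps^2$, and for $b=b_t$ this symbol lies in $\eps^2\rho^2\cC$.
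\end{proof}

If we allow corrections that do not come from a flow, the same argument gives every order on the same time interval. By Lemma~\ref{lem:j}(ii), $\cL B\asymp j(\sum_l\eps^lD_lB)$, where $D_l$ is a differential operator on $\cE$ of order at most $l+1$. Define $B^{(l)}_t$ recursively by
\[
\partial_tB^{(l)}_t=\sum_{i=0}^lD_iB^{(l-i)}_t,\qquad B^{(l)}_0=A_l^\flat .
\]

\begin{coro}[Higher orders]\label{cor:all}
For every $N\ge1$ and $|t|\le T_\eps$,
\[
\Big\|\Pi A(t)\Pi-\sum_{l<N}\eps^l\Op j\big(B^{(l)}_t\big)\Big\|\le C_N\big(\eps^2\ez^{3\Gamma|t|}\big)^{N/2}.
\]
\end{coro}

\begin{proof}
Let $\theta=\eps^2\rho^3\le1$. The operator $D_1$ has order one, and $i+1\le3i/2$ for $i\ge2$. So $\eps^iD_i$ maps $\cC$ into $\theta^{i/2}\cC$ for $i\ge1$. The equation $\partial_tB=D_0B$ is solved by $Q(\sigma(B)\circ\phi_0^t)$. Variation of constants and Lemma~\ref{lem:C}(d),(e) give $\eps^lB^{(l)}_t\in\theta^{l/2}\cC$ by induction. As in \eqref{qgen}, the operator $\cL-j\sum_{i<M}\eps^iD_i$ maps $\cC$ into $\theta^{M/2}\cC$ for $M\ge1$. Apply this to $\eps^lB_t^{(l)}$ with $M=N-l$, sum over $l<N$, and conclude as before.
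\end{proof}

\section{The geometry of the classical phase space}\label{sec:geo}

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
For $d\ge2$ we have $k_\pm^2=k_\pm+\frac{d-1}2$. A direct calculation gives, for all $d\ge1$,
\[
\tr K=\tr K^\sharp=1,\qquad \tr K^2=\tr(KK^\sharp)=d,\qquad \tr(K^2K^\sharp)=\tfrac12(d^2+1).
\]
Let $\tau$ be the cyclic permutation of the factors of $L_z^{\otimes3}$. We claim that
\begin{equation}\label{tensor}
d\int K\otimes K\otimes K^\sharp\,\D K=\tfrac12(\tau+\tau^{-1}).
\end{equation}
The left side commutes with $U^{\otimes3}$ for every unitary $U$ on $L_z$. By Schur--Weyl duality it lies in the span of the permutation operators. An element of this span is determined by its traces against these operators. For both sides of \eqref{tensor}, the traces are $d$ against the identity, $d^2$ against each transposition, and $\frac12(d^3+d)$ against each three-cycle. This proves \eqref{tensor}.

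Pairing \eqref{tensor} with $B\otimes C\otimes E$ gives $\tr\big(Q(\sigma(B)\sigma(C))E\big)=\tr\big((B\bullet C)E\big)$ for all $E\in\End L_z$. The other statements follow by taking $E=P$ or $C=P$.
\end{proof}

This calculation also explains the choice of fibre. Suppose that $d\ge3$, that $\tr K=1$, and that the orbit of $K$ is a projective space. Then any equivariant $K^\sharp$ is an affine function of $K$, and \eqref{tensor} forces $\tr K^2=d$ and $K^\sharp=K$. The remaining condition $\tr K^3=\frac12(d^2+1)$ becomes $d+2=\pm2\sqrt{d+1}$, which is false.

\begin{proof}[Proof of Proposition~\ref{prop:geo}]
Consider the bundle of unitaries $u:\C^d\to L_z$ over $\R^{2n}$, with the one-form $\vartheta=-\I\tr(K_0u^*\D u)$. The map $u\mapsto uK_0u^*$ is a submersion onto $\cM$. It sends the tangent vector $\delta u=(P_v-\I G)u$ to $(v,G)$. Since $PP_vP=0$,
\[
\D\vartheta(\delta_1u,\delta_2u)=-\I\tr\big(K([P_{v_1},P_{v_2}]+[G_1,G_2])\big).
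\]
Hence $\omega_\eps$ pulls back to $\omega_0+\eps\,\D\vartheta$, and so it is closed.

The form $\omega_\eps$ is block diagonal with respect to the splitting into vectors $(v,0)$ and $(0,G)$. The first block $\omega_0+\eps\tr(K\Omega)$ is invertible for small $\eps$. The second block is non-degenerate, because $\tr(K[G_1,G_2])=0$ for all $G_2$ means $[G_1,K]=0$. It is also unitarily invariant. The Liouville measure is therefore a constant multiple of $\det(\omega_0+\eps\tr(K\Omega))^{1/2}\,\D z\,\D K$. Expanding the determinant gives \eqref{liou}.

Finally, with $G=m+\eps m'$,
\[
\D h(v_2,G_2)=v_2^\alpha\big(\partial_\alpha e+\eps\,\sigma(\nabla_\alpha G)\big)-\I\eps\tr(K[G,G_2]).
\]
Comparing with the definition of $\omega_\eps$ gives \eqref{eom}.
\end{proof}

\section{Relation to the literature}\label{sec:lit}

For non-degenerate bands, the corrected Hamiltonian and symplectic form go back to Littlejohn and Flynn \cite{LF}. Emmrich and Weinstein \cite{EW} expressed the energy correction through the projection alone. Our starting point is the work of Stiepan and Teufel \cite{ST}, and the reduction to a scalar principal symbol in the proof of Theorem~\ref{thm:eq} is theirs. Gaim \cite{Ga} carried the non-degenerate theory to higher orders, by supplementing the classical system with quantum corrections.

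For degenerate bands, Bolte and Glaser \cite{BG} proved an Egorov theorem and described its leading term by a skew-product flow involving a coadjoint orbit. The closest result to ours is due to Gat, Lein and Teufel \cite{GLT}. For spin $\frac12$ and a scalar principal symbol, they construct a Hamiltonian flow on $\R^{2n}\times S^2$ with error $\Or(\eps^2)$ for scalar observables and bounded times. Their general commutator estimate for spin-dependent observables has error $\Or(\eps)$. The case $d=2$ of Proposition~\ref{prop:Q} appears in their paper.

The form $\omega_\eps$ is Sternberg's minimal coupling form \cite{St} for the Berry connection. The conditions $\tr K=1$ and $\tr K^2=d$ are those of a Stratonovich--Weyl kernel \cite{KA}. The spectrum of $K_0$ is the one used in the generalized discrete truncated Wigner method \cite{LVH}. What we add is the dual kernel $K^\sharp$, which makes the cubic identity \eqref{tensor} hold for every $d$.

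Egorov theorems on logarithmic time scales were proved by Bambusi, Graffi and Paul \cite{BGP} and by Bouzouina and Robert \cite{BR}; see also \cite[Chapter~11]{Zw} and \cite{Pr}. The usual operator norm estimate for the classical term stops short of $\frac1{2\Gamma}|\log\eps|$. The constant $\frac23$ is already visible when one counts derivatives in the Egorov expansion \cite{BR}. However, the Calder\'on--Vaillancourt theorem loses a dimension-dependent number of derivatives, so on that time scale it controls only remainders of high order. For matrix-valued symbols, Assal \cite{As} obtains the remainder $\eps^{N+1}\ez^{(4N+\delta_n)\Gamma|t|}$ after the term of order $N$, with a dimensional constant $\delta_n$. This covers times below $\frac1{4\Gamma}|\log\eps|$, to be compared with Corollary~\ref{cor:all}.

For scalar Hamiltonians, the bound $\eps^2\ez^{3\Gamma t}$ is known in the normalized Hilbert--Schmidt norm \cite{GZ}. That norm is preserved by classical transport, which is not true of the operator norm. Proposition~\ref{prop:CV} supplies the missing control. Its proof follows the Cotlar--Stein proof of the Calder\'on--Vaillancourt theorem, and its scale $\eps^{-1/6}$ is familiar from the propagation of squeezed states \cite{CR}. Longer times are accessible with quantizations adapted to an invariant Lagrangian foliation \cite{DZ}. The optimality statement below concerns the Weyl quantization.

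\section{An example: a curved separatrix}\label{sec:ex}

We take $n=1$ and $\hf=\C$. Then $\Pi=1$, and the classical flow is $\Phi^t$.

\begin{theo}[Optimality]\label{thm:opt}
There are real $H,a\in S^0$, independent of $\eps$, and constants $c,\theta_0>0$ such that \eqref{Gamma} holds with $\Gamma=1$ and, for small $\eps$,
\[
\big\|\ez^{\I\hat Ht/\eps}\hat a\,\ez^{-\I\hat Ht/\eps}-\Op(a\circ\Phi^t)\big\|\ge c\,\eps^2\ez^{3t}
\qquad\text{if }t\ge1\text{ and }\eps^2\ez^{3t}\le\theta_0 .
\]
For $t=1$ the bound persists if $\Phi^1$ is replaced by $\Phi^1+\eps^2v_\eps$, where $v_\eps$ is any vector field that is uniformly bounded with all derivatives.
\end{theo}

Multiplying $H$ by a constant gives every $\Gamma>0$. The last statement shows that the error cannot be reduced to $o(\eps^2)$ by adding further terms of order $\eps^2$ to the Hamiltonian or the symplectic form.

\begin{proof}
\emph{The Hamiltonian.} Choose a smooth even function $\beta$, non-decreasing on $[0,\infty)$, with $\beta=0$ on $[0,\frac14]$, $\beta=\frac\pi2$ on $[2,\infty)$, and $|\beta'|\le1$. Put $F(x)=\int_0^x\cos\beta$. Then $F(x)=x$ for $|x|\le\frac14$, $|F|\le2$, and $|F''|\le\sin\beta$. Choose $g\in C_c^\infty$ with $g(x)=x^2$ for $|x|\le\frac14$. We set
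\[
\eta=p-g(x),\qquad H(x,p)=-F(x)F(\eta).
\]
The coordinates $(x,\eta)$ are symplectic, and the coordinate change and its inverse have bounded derivatives. The equations of motion are
\[
\dot x=-F(x)F'(\eta),\qquad\dot\eta=F'(x)F(\eta).
\]
The squared norm of the symmetric part of their Jacobian is
\[
F'(x)^2F'(\eta)^2+\tfrac14\big(F''(x)F(\eta)-F(x)F''(\eta)\big)^2 .
\]
The two products in the bracket never have opposite signs. So, with $\beta_*=\max(\beta(x),\beta(\eta))$, the expression is at most $\cos^2\beta_*+\sin^2\beta_*=1$. This proves \eqref{Gamma} with $\Gamma=1$.

\emph{The observable.} Let $a=\chi(x)\alpha(\eta)$ with real $\chi,\alpha\in C_c^\infty(-\frac14,\frac14)$, where $\chi=1$ on $[-\frac18,\frac18]$ and $\alpha(\eta)=\eta^3$ near $0$. Put $\rho=\ez^t$ and $\theta=\eps^2\rho^3\le1$. Along a trajectory starting in $|x|\le\frac18$, the quantity $|x|$ is non-increasing and $\dot\eta=F(\eta)$. Hence $\eta(t)=\rho\eta$ until $|\eta(t)|$ reaches $\frac14$, and the trajectory never returns to the support of $a$ afterwards. Therefore
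\begin{equation}\label{exflow}
a\circ\Phi^t=\alpha(\rho\eta)\qquad\text{for }|x|\le\tfrac18,\ t\ge0 .
\end{equation}

\emph{The state.} Let $u\in C_c^\infty(-\frac18,\frac18)$ be real with $\|u\|_{L^2}=1$, and put
\[
\psi_t(x)=\ez^{\I x^3/(3\eps)}\,u_t(x),\qquad u_t(x)=\rho^{1/2}u(\rho x).
\]
This is an exact solution of the Schr\"odinger equation for the symbol $-x(p-x^2)$, which coincides with $H$ for $|x|<\frac14$, $|p|<\frac3{16}$. The function $\psi_t$ is supported in $|x|\le\frac18$. Its $\eps$-Fourier transform is $\Or(\eps^\infty)$, with all derivatives and polynomial weights, for $|p|\ge\frac1{16}$. Indeed, each integration by parts gains a factor $C\eps\rho/|p|\le C\eps^{1/3}/|p|$. By pseudolocality and Duhamel's formula,
\[
\ez^{-\I\hat Ht/\eps}\psi_0=\psi_t+\Or(\eps^\infty).
\]
The Wigner function of $\psi_t$ is supported in $|x|\le\frac18$, where it equals
\[
W_t(x,p)=\frac1{2\pi}\int\ez^{-\I s\eta}\,\ez^{\I\eps^2s^3/12}\,u_t(x+\tfrac{\eps s}2)\,u_t(x-\tfrac{\eps s}2)\,\D s .
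\]

\emph{The error.} Write $\alpha(\eta)=\int\tilde\alpha(s)\ez^{\I s\eta}\,\D s$ and $r(y)=\int u(x+\frac y2)u(x-\frac y2)\,\D x$. Let $\Delta$ be the expectation in $\psi_0$ of $\Op(a\circ\Phi^t)-\ez^{\I\hat Ht/\eps}\hat a\,\ez^{-\I\hat Ht/\eps}$. By \eqref{exflow},
\begin{align*}
\Delta&=\int\alpha(\rho\eta)\,W_0\,\D x\,\D p-\int\alpha(\eta)\,W_t\,\D x\,\D p+\Or(\eps^\infty)\\
&=\int\tilde\alpha(s)\,r(\eps\rho s)\big(\ez^{\I\theta s^3/12}-\ez^{\I\eps^2s^3/12}\big)\,\D s+\Or(\eps^\infty).
\end{align*}
Now $r(0)=1$, the function $r$ is Lipschitz, and $\int s^3\tilde\alpha(s)\,\D s=\I\alpha'''(0)=6\I$. Thus
\[
\Delta=-\tfrac12(\theta-\eps^2)+\Or(\theta^2+\eps^{1/3}\theta).
\]
For $t\ge1$ we have $\theta-\eps^2\ge(1-\ez^{-3})\theta$. This gives the lower bound if $\theta_0$ and $\eps$ are small.

Finally, replacing $\Phi^1$ by $\Phi^1+\eps^2v_\eps$ changes the symbol by $\eps^2b+\Or(\eps^4)$, where $b=v_\eps\cdot(\nabla a)\circ\Phi^1$. Since $\alpha(0)=\alpha'(0)=0$, we have $b(x,x^2)=0$ for $|x|\le\frac18$. Hence $\hat b\psi_0=b(x,x^2)\psi_0+\Or(\eps)=\Or(\eps)$, and $\Delta$ changes only by $\Or(\eps^3)$.
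\end{proof}

\appendix
\section{Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:C}]
We first show that, for $|\alpha|\ge1$ and all $t\in\R$,
\begin{equation}\label{flowder}
|\partial^\alpha\Phi^t|+\|\partial^\alpha V_t\|\le C_\alpha\ez^{|\alpha|\Gamma|t|}.
\end{equation}
It suffices to consider $t\ge0$. For $|\alpha|=1$, the bound on $\Phi^t$ is \eqref{Gamma}. For $|\alpha|\ge2$, the derivative $\partial^\alpha\Phi^t$ solves the linearized equation with zero initial value and a source built from lower derivatives. By induction, the source is $\Or(\ez^{|\alpha|\Gamma u})$ at time $u$. The bound follows from
\[
\int_0^t\ez^{\Gamma(t-u)}\ez^{|\alpha|\Gamma u}\,\D u\le C\ez^{|\alpha|\Gamma t}.
\]
For $V_t$ the same induction works for all $|\alpha|\ge1$, because the homogeneous equation has a unitary propagator.

By \eqref{flowder} and the chain rule, composition with $\Phi^s$ or $\phi_0^s$ multiplies frequencies by $\ez^{\Gamma|s|}$. This gives (b).

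For (a), write $f=c\circ\Phi^{t/4}$. Then $c$ has frequency $\rho^{3/4}\le\eps^{-1/2}$, and $\rho^{1/4}\le\eps^{-1/6}$. So Proposition~\ref{prop:CV} applies with $\varphi=\Phi^{t/4}$.

For (c), let $\varphi=\Phi^{t/4}$ or $\varphi=\phi_0^{t/4}$, and let $f=c\circ\varphi$. If $Y$ is the vector field, then $Yf=(\tilde Yc)\circ\varphi$ with $\tilde Y=(D\varphi\,Y)\circ\varphi^{-1}$. The field $\rho^{-1/4}\tilde Y$ has frequency $\rho^{1/2}$. Hence $\rho^{-1}\tilde Yc$ has frequency $\rho^{3/4}$.

For (d), note that
\[
f_u\circ\phi_0^{t-u}\circ\phi_0^{-t/4}=\big(f_u\circ\phi_0^{-u/4}\big)\circ\phi_0^{3(t-u)/4}.
\]
This has frequency $\ez^{3\Gamma u/4}\ez^{3\Gamma(t-u)/4}=\rho^{3/4}$.

Finally, $Q$ and $\sigma$ preserve frequencies, as one sees in the charts of Section~\ref{sec:cl}. Since $V_{-t/4}$ has frequency $\rho^{1/4}$, statement (e) follows from \eqref{equiv} at time $-t/4$.
\end{proof}

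\begin{proof}[Proof of Lemma~\ref{lem:dyson}]
Put $X'=X_1+\eps X_2$ and
\[
a_0(t)=a\circ\phi_0^t,\qquad a_l(t)=\int_0^t\big(X'a_{l-1}(u)\big)\circ\phi_0^{t-u}\,\D u .
\]
By Lemma~\ref{lem:C}(b)--(d) and induction, $a_l\in\rho^l\cC$. Iterating Duhamel's formula gives
\[
a\circ\phi_\eps^t=\sum_{l<N}\eps^la_l(t)+\eps^N\int_0^t\big(X'a_{N-1}(u)\big)\circ\phi_\eps^{t-u}\,\D u .
\]
By Gr\"onwall's lemma, composition with $\phi_\eps^{s}$ increases $C^k$ norms at most by a factor $C_k\ez^{C_k|s|}$. The last term therefore has $C^k$ norm at most
\[
C_{k,N}\,(\eps\rho)^N\rho^k\,\ez^{C_kt}\le C_{k,N}\,\eps^{N/3-C_k'},
\]
where $C_k'$ does not depend on $N$. Given $k$, choose $N$ so that this is $\Or(\eps)$. By Lemma~\ref{lem:C}(b), the $k$th seminorm of $a\circ\phi_\eps^t-a_0(t)$ is then $\Or(\eps\rho)$.
\end{proof}

\end{document}
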